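\documentclass{article}

\title{An elementary proof of Gorodetsky's theorem on the variance of rough numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky found an unconditional asymptotic formula for the variance, in short intervals, of the integers with no prime factor up to $y$. His proof uses the fundamental lemma of the sieve, contour integration and the saddle point theory of smooth numbers. We give a short, self-contained proof that needs only inclusion--exclusion and the estimates of Chebyshev and Mertens. It covers the whole range of the theorem, removes the lower bound assumed on $y$, and gives a power saving in the error term.
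\end{abstract}

\section{Introduction}
\subsection{Primes in short intervals}
Cram\'er's model suggests that the sum of $\Lambda(n)$ over a random interval of length $H$ in $[0,X]$ has variance about $H\log X$. The variance is instead expected to be asymptotic to $H\log(X/H)$ for $1\le H\le X^{1-\varepsilon}$. Under the Riemann Hypothesis, Goldston and Montgomery \cite{GM} proved this equivalent to a strong form of the pair correlation conjecture. Gorodetsky \cite{G} showed that a similar departure from the naive model can be established unconditionally when primes are replaced by rough numbers. Our purpose is to give a simpler proof of his main theorem.

\subsection{Rough numbers}
For $y\ge 1$ put
\[ q_y:=\prod_{p\le y}p,\qquad P_y:=\prod_{p\le y}\Big(1-\frac1p\Big),\]
and let $\alpha_y$ be the indicator of the integers coprime to $q_y$. It has period $q_y$ and mean $P_y$. For positive integers $X$ and $H$, the variance in question is
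\begin{equation}\label{eq:V}
V(X,H,y):=\frac1X\int_0^X\Big(\sum_{x<n\le x+H}\alpha_y(n)-HP_y\Big)^2{\rm d}x
=\frac1X\sum_{n=0}^{X-1}\Big(\sum_{i=1}^H\alpha_y(n+i)-HP_y\Big)^2 .
\end{equation}
When $X=q_y$ it was computed exactly by Hausman and Shapiro \cite{HS}, and estimated by Montgomery and Vaughan \cite{MV}. The interest lies in taking $X$ much smaller than $q_y$. Results on almost all intervals in this setting are due to Friedlander and Iwaniec \cite[Ch.~6.10]{FI}. More recently, Gafni and Tao \cite{GT} bounded the variance and the higher moments when $H$ and $\log y$ are suitable powers of $\log X$.

\subsection{Main result}
Let $y\ge2$. Set $g_y(n)=\prod_{p\mid n}p/(p-2)$ if $n$ divides $q_y/2$, and $g_y(n)=0$ otherwise. The main term of \cite{G} is
\begin{equation}\label{eq:M}
M(H,y):=\prod_{2<p\le y}\Big(1-\frac2p\Big)\sum_{n\ge1}g_y(n)\Big\{\frac{H}{2n}\Big\}\Big(1-\Big\{\frac{H}{2n}\Big\}\Big),
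\end{equation}
with $\{\cdot\}$ denoting the fractional part.

\begin{thm}\label{thm:main}
Fix $\varepsilon\in(0,1)$. Let $X,y\ge2$ and $H\ge H_0(\varepsilon)$ be integers, and write $a=\log\log H/\log y$. If
\begin{equation}\label{eq:cond}
(1+a)\frac{\log H}{\log\log H}\le(1-\varepsilon)\frac{\log X}{\log y},
\end{equation}
then
\begin{equation}\label{eq:main}
|V(X,H,y)-M(H,y)|\le H^{-\varepsilon/2}M(H,y).
\end{equation}
\end{thm}

This contains Gorodetsky's theorem \cite[Thm.~1.1]{G}, which asserts that $V(X,H,y)\sim M(H,y)$ as $H\to\infty$ under \eqref{eq:cond} and the further hypothesis $y\ge(2+\varepsilon)\log H$.

\subsection{A lower bound for the main term}
All that we need to know about the size of $M(H,y)$ is the following.

\begin{proposition}\label{prop:lower}
Fix $\eta>0$ and write $a=\log\log H/\log y$. As $H\to\infty$, uniformly for $y$ with $q_y\ge H^{1+\eta}$,
\[ M(H,y)\ge P_y H^{1-a-o(1)}. \]
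\end{proposition}

In \cite{G} such a bound is deduced, for $y\ge(2+\varepsilon)\log H$, from asymptotic formulas for $M(H,y)$ whose proofs fill most of that paper. We obtain it directly, by bounding from below the probability that a random divisor of $q_y$ is at least $2H$.

\subsection{Structure of paper}
Our other tool is a form of the fundamental lemma of the sieve, stated so that it can be proved by a short induction. Let $\omega(d)$ count the prime factors of $d$, and put
\[ T_k(y):=\sum_{d\mid q_y,\ \omega(d)\le k}2^{\omega(d)}=\sum_{j=0}^k 2^j\binom{\pi(y)}{j}. \]

\begin{lem}\label{lem:sieve}
For each $\delta\in(0,1]$ there are $C\ge 2$ and $k_0\ge1$ with the following property. Let $y\ge1$ be real. For each prime $p\le y$ let $\Omega_p$ be a union of $\nu(p)\in\{1,2\}$ residue classes modulo $p$, and put $W_y=\prod_{p\le y}(1-\nu(p)/p)$. Let $I$ be an interval of any real length $X>0$, and let $S$ be the number of integers in $I$ that lie in no $\Omega_p$. Then, for all integers $k\ge k_0$,
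\begin{equation}\label{eq:sieve}
|S-XW_y|\le XP_y\frac{C^k}{k!}+y^{\delta k}\,T_k(y).
\end{equation}
\end{lem}

In \S\ref{sec:sieve} we prove Lemma~\ref{lem:sieve} and deduce that $V-M\ll H^2P_yC^k/k!$, where $k$ may be almost as large as $\log X/\log y$. In \S\ref{sec:lower} we prove Proposition~\ref{prop:lower}. Together these give $V\sim M$ once $k!$ is somewhat larger than $H^{1+a}$, and this is what \eqref{eq:cond} allows. The parameters are chosen in \S\ref{sec:final}.

\subsection{Discussion}
\subsubsection{Averaging over a full period}
The main term is the variance over a full period. This is the formula of Hausman and Shapiro \cite{HS} (see also \cite[Lem.~1.5]{G}), which we now prove in a probabilistic form. Given $y\ge 2$, let $r$ be a random divisor of $q_y$ such that
\begin{equation}\label{eq:r}
\text{the events } p\mid r\ \ (p\le y) \text{ are independent, and } \PP(p\mid r)=\frac1{p-1}.
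\end{equation}
In particular $r$ is always even. Also let
\[ R_X(i,j):=\frac1X\sum_{n=0}^{X-1}\alpha_y(n+i)\alpha_y(n+j). \]
Since $\alpha_y^2=\alpha_y$, expanding \eqref{eq:V} gives
\begin{equation}\label{eq:expand}
V(X,H,y)=\sum_{i,j=1}^H R_X(i,j)-2HP_y\sum_{i=1}^H R_X(i,i)+H^2P_y^2 .
\end{equation}

\begin{lem}\label{lem:period}
For $y\ge2$ and every positive integer $H$,
\[ V(q_y,H,y)=P_y\,\EE\Big[r\Big\{\frac Hr\Big\}\Big(1-\Big\{\frac Hr\Big\}\Big)\Big]=M(H,y). \]
\end{lem}

\begin{proof}
By the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
R_{q_y}(i,j)=\prod_{\substack{p\le y\\ p\mid i-j}}\Big(1-\frac1p\Big)\prod_{\substack{p\le y\\ p\nmid i-j}}\Big(1-\frac2p\Big)
=P_y\prod_{\substack{p\le y\\ p\nmid i-j}}\Big(1-\frac1{p-1}\Big)=P_y\,\PP(r \text{ divides } i-j).
\end{equation}
Put $\theta=\{H/r\}$. Among the residue classes modulo $r$, exactly $r\theta$ contain $\lfloor H/r\rfloor+1$ of the integers $1,\dots,H$, and the rest contain $\lfloor H/r\rfloor$. So $r$ divides $i-j$ for exactly $H^2/r+r\theta(1-\theta)$ pairs $(i,j)$. Moreover,
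\[ \EE\Big[\frac1r\Big]=\prod_{p\le y}\Big(1-\frac1{p-1}+\frac1{p(p-1)}\Big)=P_y .\]
Thus $\sum_{i,j}R_{q_y}(i,j)=H^2P_y^2+P_y\,\EE[r\theta(1-\theta)]$. As $R_{q_y}(i,i)=P_y$, the first equality follows from \eqref{eq:expand}. The second holds because, for $n$ dividing $q_y/2$,
\[ 2nP_y\,\PP(r=2n)=\prod_{\substack{2<p\le y\\ p\nmid n}}\Big(1-\frac2p\Big)=g_y(n)\prod_{2<p\le y}\Big(1-\frac2p\Big). \qedhere\]
\end{proof}

\subsubsection{Earlier arguments and limitations}
The plan of bounding $V-M$ by a sieve and comparing the result with a lower bound for $M$ is Gorodetsky's, and he traces it to Hall's work on squarefree numbers \cite{Hall}. We know of no proof of his theorem other than the original one. Both steps are simplified here.

For the sieve step, \cite{G} quotes the fundamental lemma with the sharp error $u^{-u(1+o(1))}$ from \cite[Thm.~6.12]{FI}, and controls its remainder term by counting smooth numbers. We prove what is needed, and our remainder is a sum of binomial coefficients. The underlying idea, to apply Brun's pure sieve to successive blocks of primes with increasing truncation levels, is that of the Brun--Hooley sieve; see Hooley \cite{Hooley} and Ford and Halberstam \cite{FH}. We only arrange it as an induction, which treats the upper and lower bounds at once.

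For the lower bound, \cite{G} uses a contour integral for $M$, the saddle point method, and theorems on smooth numbers of Hildebrand, Ivi\'c--Tenenbaum, La Bret\`eche--Tenenbaum and Tenenbaum--Wu. None of these is needed below. We combine two familiar devices instead. One is to discard the small moduli in \eqref{eq:M} by positivity, as in \cite{MV} and \cite[Lem.~3.1]{G}. The other is to produce smooth numbers by multiplying primes of about the same size.

The asymptotic formulas for $M(H,y)$ in \cite[Thm.~1.3]{G} are a separate result, which we neither use nor reprove (but see Remark~\ref{rem:drop}). We also leave open the conjecture \cite[Conj.~2]{G} that $1-\varepsilon$ in \eqref{eq:cond} can be replaced by $2-\varepsilon$.

\subsection{Conventions}
The letter $p$ denotes a prime. Terms $o(1)$ tend to $0$ as $H\to\infty$, uniformly in $X$ and $y$, with $\varepsilon$ and $\eta$ fixed. The proof of Theorem~\ref{thm:main} uses no facts about the distribution of primes beyond the estimates of Chebyshev and Mertens \cite[\S2.2]{MVbook}: for $x\ge2$,
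\[ \pi(x)\gg \frac{x}{\log x},\qquad \log q_x\ll x,\qquad \sum_{p\le x}\frac1p=\log\log x+O(1). \]
By the second of these,
\begin{equation}\label{eq:ylarge}
q_y\ge H\quad\Longrightarrow\quad y\gg\log H\ \text{ and }\ a=\frac{\log\log H}{\log y}\le 1+o(1).
\end{equation}
We also use the Bonferroni inequalities: in a finite measure space, the measure of the complement of a finite union of sets lies between any two consecutive partial sums of its inclusion--exclusion expansion.

\section{The sieve and its application}\label{sec:sieve}
\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Put $z=y^{\delta/6}$. By Mertens' estimate there is $\lambda\ge1$, depending only on $\delta$, such that $\sum_{z<p\le y}2/p\le\lambda$ for all $y\ge1$. Then $0\le W_z\le P_z\le e^\lambda P_y$. Take $C=2\lambda$, and take $k_0\ge 1$ so large that
\begin{equation}\label{eq:k0}
\frac{e^{\lambda}}{2^k}+\frac{e^{2\lambda}C}{k+1}\le1\qquad\text{for all } k\ge k_0.
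\end{equation}

If $y<2$, nothing is sifted and $|S-X|\le1$, so \eqref{eq:sieve} holds. Any $y$ is brought below $2$ by finitely many applications of the map $y\mapsto y^{\delta/6}$. By induction on their number, we may assume that the lemma holds with $z$ in place of $y$, for all intervals, all residue classes and all $k\ge k_0$.

In what follows $d$ runs over the divisors of $q_y/q_z$, and $\nu(d)=\prod_{p\mid d}\nu(p)$. Let $S_d$ count the integers $n\in I$ that lie in $\Omega_p$ for every $p\mid d$, and in no $\Omega_p$ with $p\le z$. The first condition confines $n$ to $\nu(d)$ classes $b\bmod d$. In each of them write $n=b+dm$. Then $m$ ranges over an interval of length $X/d$, and the second condition excludes $\nu(p)$ classes of $m$ modulo each $p\le z$, since $p\nmid d$. The induction hypothesis, with $k+1$ in place of $k$, therefore gives
\begin{equation}\label{eq:Sd}
\Big|S_d-\frac{\nu(d)}{d}XW_z\Big|\le\frac{\nu(d)}{d}XP_z\frac{C^{k+1}}{(k+1)!}+\nu(d)\,y^{\delta k}.
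\end{equation}
Here we used that $T_{k+1}(z)$ is a sum over at most $z^{k+1}$ divisors, each contributing at most $z^{k+1}$, so that $z^{\delta(k+1)}T_{k+1}(z)\le z^{3(k+1)}\le z^{6k}=y^{\delta k}$.

For $j\in\{k-1,k\}$ put
\[ B_j=\sum_{\omega(d)\le j}\mu(d)S_d,\qquad \beta_j=\sum_{\omega(d)\le j}\mu(d)\frac{\nu(d)}d .\]
By the Bonferroni inequalities, $S$ lies between $B_{k-1}$ and $B_k$. The same inequalities, applied to independent events of probabilities $\nu(p)/p$, place $\prod_{z<p\le y}(1-\nu(p)/p)$ between $\beta_{k-1}$ and $\beta_k$. Since $|\beta_k-\beta_{k-1}|\le\lambda^k/k!$, it follows that
\[ |S-XW_y|\le\max_{j}|B_j-XW_y|\le XW_z\frac{\lambda^k}{k!}+\max_{j}|B_j-XW_z\beta_j| .\]
We bound the last term by summing \eqref{eq:Sd}, using $\sum_d\nu(d)/d\le e^\lambda$ and $\sum_{\omega(d)\le k}\nu(d)\le T_k(y)$. As $W_z\le P_z\le e^\lambda P_y$, this yields
\[ |S-XW_y|\le e^{\lambda}XP_y\Big(\frac{\lambda^k}{k!}+e^\lambda\frac{C^{k+1}}{(k+1)!}\Big)+y^{\delta k}T_k(y), \]
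and \eqref{eq:sieve} follows from \eqref{eq:k0}.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\delta$, $C$ and $k_0$ be as in Lemma~\ref{lem:sieve}. Let $X$, $H$, $k$ and $y\ge2$ be positive integers with $k_0\le k\le y$ and $X\ge y^{(1+\delta)k+1}$. Then
\[ |V(X,H,y)-M(H,y)|\le 9H^2P_y\frac{C^k}{k!}. \]
\end{proposition}

\begin{proof}
Since $k\le y$, we have $T_k(y)\le\sum_{j\le k}(2y)^j/j!\le2(2y)^k/k!$. Also $P_y\ge\prod_{2\le n\le y}(1-1/n)=1/y$. Hence
\[ \frac{y^{\delta k}T_k(y)}{X}\le\frac2y\cdot\frac{2^k}{k!}\le2P_y\frac{C^k}{k!}. \]
Given $i$ and $j$, possibly equal, apply Lemma~\ref{lem:sieve} to $I=[0,X)$ and the classes $-i,-j \bmod p$. Then $S=XR_X(i,j)$, and $W_y=R_{q_y}(i,j)$ by \eqref{eq:crt}. So
\[ |R_X(i,j)-R_{q_y}(i,j)|\le3P_y\frac{C^k}{k!}. \]
By \eqref{eq:expand}, $V(X,H,y)$ and $V(q_y,H,y)$ differ by at most $3H^2$ times this bound. Lemma~\ref{lem:period} completes the proof.
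\end{proof}

\section{Main term estimates}\label{sec:lower}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $r$ be as in \eqref{eq:r}. The quantity inside the expectation in Lemma~\ref{lem:period} is nonnegative, and for $r\ge2H$ it equals $H(1-H/r)\ge H/2$. Hence
\[ M(H,y)\ge\tfrac12HP_y\,\PP(r\ge2H), \]
and it suffices to show that $\PP(r\ge2H)\ge H^{-a-o(1)}$. We may assume that $H$ is large.

Put $w=\min\{y,H\}$, which tends to infinity by \eqref{eq:ylarge}. We have
\begin{equation}\label{eq:enough}
\pi(w)\ge(1+\eta)\frac{\log H}{\log w}.
\end{equation}
This is clear if $w=H$, and if $w=y$ it follows from $y^{\pi(y)}\ge q_y\ge H^{1+\eta}$. Let $w_0=w/(\log w)^2$, let $m$ be the number of primes in $(w_0,w]$, and let
\[ \ell=\Big\lceil\frac{\log H}{\log w_0}\Big\rceil\le(1+o(1))\frac{\log H}{\log w}+1 .\]
Chebyshev's estimate gives $m\sim\pi(w)\gg w/\log w$, so $m\ge\ell$ by \eqref{eq:enough}. We can therefore choose $\ell$ disjoint sets of primes in $(w_0,w]$, each of size $\lfloor m/\ell\rfloor\ge m/(2\ell)$.

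Each of these primes divides $r$ with probability at least $1/w$. Also $\ell\log w\ll\log H$, because $w\le H$. So each set contains a prime factor of $r$ with probability at least
\[ 1-\exp\Big(-\frac{m}{2\ell w}\Big)\ge\frac{c}{\log H}, \]
for an absolute constant $c>0$. If all $\ell$ sets do, then $r\ge2w_0^\ell\ge2H$, as $r$ is even and $w_0>2$. By independence,
\[ \PP(r\ge2H)\ge\Big(\frac{c}{\log H}\Big)^{\ell}\ge H^{-(1+o(1))\frac{\log\log H}{\log w}-o(1)}=H^{-a-o(1)}. \]
In the last step we used that $\log\log H/\log w=\max\{a,\log\log H/\log H\}$, and that $a$ is bounded by \eqref{eq:ylarge}.
\end{proof}

\begin{remark}\label{rem:drop}
Although Theorem~\ref{thm:main} does not require it, Lemma~\ref{lem:period} also recovers Gorodetsky's finding that $M(H,y)$ falls below the naive prediction $HP_y$ when $H\ge y^\kappa$ for a fixed $\kappa>0$. The quantity inside the expectation never exceeds $H$, and is at most $H/4$ if $r\le H$. So $M(H,y)\le HP_y(1-\frac34\PP(r\le H))$. Let $r_0$ be the part of $r$ composed of primes up to $\sqrt H$. Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$ gives $\EE[\log r_0]\le\frac12\log H+O(1)$, so $\PP(r_0\le H)\ge\frac12-o(1)$ by Markov's inequality. Independently, $r=r_0$ with probability $\prod_{\sqrt H<p\le y}(1-1/(p-1))\gg_\kappa1$. Thus $\PP(r\le H)\gg_\kappa1$ for large $H$.
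\end{remark}

\section{Conclusion of the proof}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $V=V(X,H,y)$ and $M=M(H,y)$.

Suppose first that $q_y<H^{1+\varepsilon/2}$. The terms of the last sum over $n$ in \eqref{eq:V} are nonnegative and $q_y$-periodic, and by Lemma~\ref{lem:period} their sum over a period is $q_yM$. So $XV$ lies between $\lfloor X/q_y\rfloor q_yM$ and $\lceil X/q_y\rceil q_yM$, whence $|V-M|\le q_yM/X$. Replacing $1+a$ by $a$ in \eqref{eq:cond} shows that $\log H\le(1-\varepsilon)\log X$. Thus $X\ge H^{1+\varepsilon}$, and \eqref{eq:main} follows.

Now suppose that $q_y\ge H^{1+\varepsilon/2}$. We apply Proposition~\ref{prop:compare} with
\[ \delta=\frac{\varepsilon^2}{2},\qquad k=\Big\lfloor(1+\varepsilon)(1+a)\frac{\log H}{\log\log H}\Big\rfloor .\]
By \eqref{eq:ylarge} we have $k\asymp\log H/\log\log H$ and $y\gg\log H$, so $k_0\le k\le y$ for large $H$. The condition on $X$ holds too, since for large $H$ the hypothesis \eqref{eq:cond} gives
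\[ (1+\delta)k+1\le(1+\varepsilon^2)k\le(1+\varepsilon^2)(1+\varepsilon)(1-\varepsilon)\frac{\log X}{\log y}\le\frac{\log X}{\log y}. \]
Finally, $\log(k!/C^k)\sim k\log k\sim(1+\varepsilon)(1+a)\log H$, so that $C^k/k!\le H^{-1-a-\varepsilon+o(1)}$. Propositions~\ref{prop:compare} and~\ref{prop:lower}, the latter with $\eta=\varepsilon/2$, now give
\[ |V-M|\le P_yH^{1-a-\varepsilon+o(1)}\le H^{-\varepsilon+o(1)}M, \]
which implies \eqref{eq:main} for $H\ge H_0(\varepsilon)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{FH}
K.~Ford and H.~Halberstam.
\newblock The {B}run--{H}ooley sieve.
\newblock {\em J. Number Theory}, 81(2):335--350, 2000.

\bibitem{FI}
J.~Friedlander and H.~Iwaniec.
\newblock {\em Opera de cribro}.
\newblock American Mathematical Society, Providence, RI, 2010.

\bibitem{GT}
A.~Gafni and T.~Tao.
\newblock Rough numbers between consecutive primes.
\newblock arXiv:2508.06463, 2025.

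\bibitem{GM}
D.~A. Goldston and H.~L. Montgomery.
\newblock Pair correlation of zeros and primes in short intervals.
\newblock In {\em Analytic number theory and {D}iophantine problems}, volume~70 of {\em Progr. Math.}, pages 183--203. Birkh\"auser, Boston, MA, 1987.

\bibitem{G}
O.~Gorodetsky.
\newblock The variance of integers without small prime factors in short intervals.
\newblock arXiv:2111.00853.

\bibitem{Hall}
R.~R. Hall.
\newblock Squarefree numbers on short intervals.
\newblock {\em Mathematika}, 29(1):7--17, 1982.

\bibitem{HS}
M.~Hausman and H.~N. Shapiro.
\newblock On the mean square distribution of primitive roots of unity.
\newblock {\em Comm. Pure Appl. Math.}, 26:539--547, 1973.

\bibitem{Hooley}
C.~Hooley.
\newblock On an almost pure sieve.
\newblock {\em Acta Arith.}, 66(4):359--368, 1994.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock On the distribution of reduced residues.
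\newblock {\em Ann. of Math. (2)}, 123(2):311--333, 1986.

\bibitem{MVbook}
H.~L. Montgomery and R.~C. Vaughan.
\newblock {\em Multiplicative number theory. {I}. {C}lassical theory}.
\newblock Cambridge University Press, Cambridge, 2007.

\end{thebibliography}
\end{document}
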